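# Sampling Unlabeled Regular Graphs of Any Degree in Expected Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that, for any $n$ and $d$, outputs an exactly uniform unlabeled $d$-regular graph on $n$ vertices in expected polynomial time. Wormald solved this problem for fixed $d$ in 1987. Our algorithm is one case of a reduction from unlabeled to labeled sampling, which also covers heavy-tailed degree sequences and every sequence with minimum degree at least $5$ and maximum degree at most the square root of the number of edges. In expectation, the reduction makes $1+o(1)$ calls to a labeled sampler and performs a linear number of further arithmetic operations. Its main ingredient is a procedure that turns a uniform labeled graph into a uniform labeled graph with a prescribed automorphism, without counting either kind of graph. This procedure is slow for some automorphisms, but the slow cases are reached with very small probability.

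## 1 Introduction

A graph is *$d$-regular* if all of its vertices have degree $d$. Generating random regular graphs, and more generally random graphs with given degrees, has been studied for more than forty years. Such graphs serve as test inputs for algorithms and as null models for networks.

For labeled graphs the problem is well understood. McKay and Wormald [16] sampled exactly by switchings when $d=O(n^{1/3})$. Arman, Gao and Wormald [1] achieved expected time $O(nd+d^4)$ for $d=o(\sqrt n)$. Cooper, Dyer and Greenhill [4] proved that the switch chain mixes rapidly for every $d$. A recent preprint [17] gives an exact expected-polynomial-time sampler for every degree sequence.

Erasing the labels of such a sample does not give a uniform *unlabeled* graph, because each isomorphism class receives weight inversely proportional to its number of automorphisms. The most symmetric graphs are undersampled by an exponential factor, so correcting the weights by plain rejection is too slow. Wormald [18] overcame this for each fixed $d\ge3$. We remove the restriction on the degree.

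**Theorem 1.** *There is a randomized algorithm that, given integers $0\le d<n$ with $nd$ even, outputs a uniformly random unlabeled $d$-regular graph on $n$ vertices in expected time polynomial in $n$. For $3\le d=o(\sqrt n)$, an expected $O(nd+d^4)$ arithmetic operations suffice.*

The method is not limited to regular graphs. Let $\mathbf d=(d_1,\dots,d_n)$ be a graphical sequence of positive integers, with sum $M$, minimum $\delta$ and maximum $\Delta$. Let $n_k$ be the number of entries equal to $k$, let $J$ be the sum of the $\Delta$ largest entries, and let
$$\rho=\sum_{v=1}^n (d_v/M)^2 .$$
Fix a rational number $0<\varepsilon\le 1/2$. We call $\mathbf d$ *admissible* if

- **(A1)** $J\le M/3$ or $\Delta^2\le M/2$;
- **(A2)** $\rho\le n^{-\varepsilon}$;
- **(A3)** $n_k^2\rho^k\le n^{-\varepsilon}$ for all $k\ge1$.

As motivation for (A3), note that $n_k^2\rho^k$ is the natural estimate for the number of pairs of degree-$k$ vertices with identical neighborhoods. Each such pair gives an automorphism.

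**Theorem 2.** *Suppose we have access to an exactly uniform sampler of labeled graphs with an admissible degree sequence $\mathbf d$. Then a uniformly random unlabeled graph with degree sequence $\mathbf d$ can be generated using, in expectation, at most $1+O(n^{-\varepsilon/2})$ calls to that sampler and $O(M)$ further arithmetic operations.*

Together with [17], this gives expected polynomial time for every admissible sequence. Theorem 1 does not depend on that preprint. The following families are admissible.

1. **Regular sequences with $3\le d\le n/2$.** Here $\rho=1/n$ and $\Delta^2\le M/2$, so $\varepsilon=1/2$ works.
2. **All sequences with $\delta\ge5$ and $\Delta^2\le M/2$.** Here $\rho\le\Delta/M\le n^{-1/2}$, so again $\varepsilon=1/2$ works.
3. **Power laws $d_i=\Theta((n/i)^a)$ with fixed $1/2<a<1$ and $\delta>1/(1-a)$.** Here $M=\Theta(n)$, $J=O(n^{2a-a^2})=o(M)$ and $\rho=\Theta(n^{-2(1-a)})$, so some $\varepsilon>0$ works for all large $n$.

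The analysis also yields an enumeration result.

**Theorem 3.** *If $\mathbf d$ is admissible and has $g(\mathbf d)$ labeled realizations, then the number of its unlabeled realizations is*
$$\bigl(1+O(n^{-\varepsilon/2})\bigr)\,\frac{g(\mathbf d)}{\prod_k n_k!}.$$
*In both the labeled and the unlabeled setting, the proportion of realizations with a nontrivial automorphism is $O(n^{-\varepsilon/2})$.*

Sampling unlabeled graphs through their automorphisms begins with Dixon and Wilf [5]. Wormald [18] added restarts, so that upper bounds can replace exact counts. Goldberg and Jerrum [8] gave a polynomial-time sampler for unlabeled connected multigraphs with a given sequence of *bounded* degrees. Their result allows any number of vertices of degree $1$ or $2$, which ours does not. We know of no earlier exact polynomial-time sampler for unlabeled regular graphs of arbitrary degree, or for families 2 and 3.

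Results like Theorem 3 were proved by Bollobás [2] for regular graphs of fixed degree, and by McKay and Wormald [15] for sparse degree sequences. Kim, Sudakov and Vu [12] showed that random $d$-regular graphs are almost always asymmetric for $3\le d\le n-4$. Brick, Gao and Southwell [3] studied how vertices of degree $1$ and $2$ affect symmetry. We therefore claim no novelty for Theorem 3 in the regular case. Such results show that erasing labels is approximately uniform, but they do not provide an exact sampler.

### 1.1 Methods

We follow the plan that Hébert-Johnson and Lokshtanov [10] used, building on [18], for unlabeled chordal graphs. One samples a uniform pair $(\pi,G)$, where $\pi$ is an automorphism of $G$, by first choosing the number $\mu$ of points moved by $\pi$. Their key idea is that the routine handling a given $\pi$ may be expensive, provided that a bound on the number of graphs fixed by $\pi$ makes the expense unlikely to be incurred.

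Their routine counts the graphs fixed by $\pi$. In our setting no polynomial-time counting algorithm is known, even when $\pi$ is the identity. Instead we draw a uniform labeled graph and modify it by switchings until $\pi$ becomes an automorphism. Each graph fixed by $\pi$ then appears with probability equal to a *known* multiple of $1/g(\mathbf d)$, and the unknown number $g(\mathbf d)$ cancels. The same construction proves the required bound.

There are two cases. If enough of the moved vertices have large degree, we repair the violations of symmetry a few at a time. This is the expensive case, and it is entered with probability at most $n^{-10}$. Otherwise we guess all edges at the moved vertices of small degree, one orbit at a time, and force those edges into the graph.

Several tools are borrowed. Equalizing probabilities after a switching is due to McKay and Wormald [16]. Bounding subgraph probabilities by switchings goes back to McKay [14], and the parameter $J$ appears in [6]. Our measure of distance from symmetry resembles the defect used in [12], and accounting for edges by orbits is in the spirit of [2, 15].

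## 2 Preliminaries

Graphs are simple, and $[n]=\{1,\dots,n\}$. We write $N(v)$ and $N[v]$ for open and closed neighborhoods. An *arc* is an ordered pair of adjacent vertices, so a graph with degree sequence $\mathbf d$ has $M$ arcs.

Arithmetic on rational numbers and the choice of a uniform random integer each count as one operation. All numbers will have polynomially many bits, so polynomial operation counts give expected polynomial time with fair coin flips.

### 2.1 Degree sequences and permutations

Fix an admissible $\mathbf d$. We assume that $n\ge n_0$, where $n_0$ depends only on $\varepsilon$ and is large enough for the estimates below. Smaller inputs are solved by listing all isomorphism classes. Implied constants may depend on $\varepsilon$.

Put $\lambda=\lceil\log_2 n\rceil$ and $\tau=\lambda^3$. A vertex $v$ is *light* if $d_v\le\tau$, and *heavy* otherwise. For $S\subseteq[n]$, let $\operatorname{vol}S=\sum_{v\in S}d_v$.

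We have $n\le M\le n^2$. Condition (A2) gives $\Delta\le M\sqrt\rho\le Mn^{-\varepsilon/2}$. Since $J\le\Delta^2$, either alternative in (A1) gives $J\le M/2$. Hence, in every realization and for every vertex $v$,
$$\tau\Delta=o(M/\lambda),\qquad \operatorname{vol}N[v]\le J+\Delta\le M/2+\Delta. \tag{1}$$

Let $\mathcal G$ be the set of graphs on $[n]$ in which each vertex $v$ has degree $d_v$. Let $\Gamma$ be the group of degree-preserving permutations of $[n]$, so that $|\Gamma|=\prod_k n_k!$. For $\pi\in\Gamma$, let $\operatorname{Fix}(\pi)$ be the set of graphs in $\mathcal G$ of which $\pi$ is an automorphism.

When $\pi$ is given, $\mu$ denotes its number of moved points. We write $W$ for the set of heavy moved points and $L$ for the set of light moved points. Both sets are invariant under $\pi$. The length of the cycle of $\pi$ through $v$ is $\ell_v$.

### 2.2 Switchings

A *switching* in $G\in\mathcal G$ is a quadruple $\sigma=(u,x,w,y)$ such that $ux$ and $wy$ are edges, $w\notin N[x]$, and $y\notin N[u]$. These conditions make the four vertices distinct. Replacing $ux,wy$ by $uy,wx$ gives a graph $\sigma G\in\mathcal G$. The graph $G$ is determined by $\sigma$ and $\sigma G$.

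**Lemma 4.** *In every $G\in\mathcal G$, each vertex $u$ is the first entry of at least $d_uM/5$ switchings.*

*Proof.* Suppose that $J\le M/3$. For each $x\in N(u)$, at least $M-2(J+\Delta)\ge M/5$ arcs $(w,y)$ complete a switching, by (1).

Now suppose that $\Delta^2\le M/2$. Let $c_w=|N(u)\cap N[w]|=|N(w)\cap N[u]|$. Exactly $(d_u-c_w)(d_w-c_w)$ switchings have first entry $u$ and third entry $w$. Put $s=c_w/\min\{d_u,d_w\}\in[0,1]$. Since $(1-s)^2\ge 3/4-s$,
$$(d_u-c_w)(d_w-c_w)\ge d_ud_w(1-s)^2\ge\tfrac34d_ud_w-c_w\Delta .$$
Also $\sum_w c_w=\sum_{x\in N(u)}(d_x+1)\le d_u(\Delta+1)$. Summing over $w$ gives at least $d_u(3M/4-\Delta^2-\Delta)\ge d_uM/5$ switchings. ∎

Our procedures run switchings backwards. Suppose we have sets $\mathcal A,\mathcal B\subseteq\mathcal G$, a number $f>0$, a positive integer $b$, and the following data.

- For each $G\in\mathcal A$, a set $S(G)$ of at least $f$ switchings in $G$, with $\sigma G\in\mathcal B$ for all $\sigma\in S(G)$.
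- For each $G'\in\mathcal B$, a list of at most $b$ distinct quadruples, such that every $\sigma\in S(G)$ occurs in the list of $\sigma G$.

A *backward step* from $G'\in\mathcal B$ chooses $i\in[b]$ uniformly. It fails unless the list of $G'$ has an $i$th entry $\sigma$, and $G'=\sigma G$ for some $G\in\mathcal A$ with $\sigma\in S(G)$. In that case it returns $G$ with probability $f/|S(G)|$, and otherwise fails.

**Lemma 5.** *Suppose a random process fails or produces a member of $\mathcal B$, each member with probability $q$. If it is followed by a backward step, then each member of $\mathcal A$ is produced with probability $qf/b$.*

*Proof.* Each $\sigma\in S(G)$ gives exactly one way of reaching $G$, and this way has probability $q\cdot b^{-1}\cdot f/|S(G)|$. ∎

## 3 Sampling unlabeled graphs with given degrees

Unlabeled graphs with degree sequence $\mathbf d$ correspond to orbits of $\Gamma$ on $\mathcal G$. Let
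$$\mathcal P=\{(\pi,G):\pi\in\Gamma,\ G\in\operatorname{Fix}(\pi)\}.$$
By the orbit–stabilizer theorem, each orbit contributes exactly $|\Gamma|$ pairs to $\mathcal P$. It is therefore enough to sample uniformly from $\mathcal P$.

### 3.1 The algorithm

We first explain how permutations are chosen. Partition $[n]$ into classes: the light vertices are grouped by degree, and the heavy vertices form a single class. There are at most $\tau+1$ nonempty classes. Let $\nu$ be the distribution that picks a uniform nonempty class and then a uniform vertex in it.

For $\mu\ge2$, the procedure ChoosePerm($\mu$) draws a sequence of $\mu$ vertices independently from $\nu$. It cuts the sequence into blocks at a uniformly random subset of the $\mu-1$ gaps. It fails if a vertex is repeated, if a block has only one vertex, or if a block contains vertices of different degrees. Otherwise it returns the permutation whose nontrivial cycles are the blocks.

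Suppose $\pi\in\Gamma$ moves $\mu$ points and has $c$ nontrivial cycles, of lengths $a_1,\dots,a_c$. Then $\pi$ is returned with probability
$$p(\pi)=2^{1-\mu}\,c!\,a_1\cdots a_c\prod_{v\in W\cup L}\nu(v).$$
In particular,
$$p(\pi)\ \ge\ c!\,\bigl(2(\tau+1)\bigr)^{-\mu}\,n^{-|W|}\prod_{v\in L}n_{d_v}^{-1}\ \ge\ n^{-2\mu}. \tag{2}$$

Let $T=\lceil n^{\varepsilon/4}\rceil$. The following theorem is proved in Sections 4 and 5.

**Theorem 6.** *There is a procedure* Symmetrize($\pi,G$) *with the following property. Suppose $\pi\in\Gamma$ moves $\mu\ge2$ points and $G$ is uniform in $\mathcal G$. Then the procedure fails or returns a member of $\operatorname{Fix}(\pi)$, and each member is returned with probability exactly*
$$\frac{T^\mu}{p(\pi)\,|\mathcal G|}.$$
*It uses $O(\mu\tau M)$ arithmetic operations in expectation.*

**Algorithm 1 (unlabeled sampler).**

1. Set $B=1+\sum_{\mu=2}^nT^{-\mu}$.
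2. Choose $\mu\in\{0,2,3,\dots,n\}$ with probability $T^{-\mu}/B$.
3. Draw a uniform $G\in\mathcal G$ with the labeled sampler.
4. If $\mu=0$, set $\pi=\mathrm{id}$ and go to Step 7.
5. Set $\pi\leftarrow$ ChoosePerm($\mu$). On failure, return to Step 2.
6. Set $G\leftarrow$ Symmetrize($\pi,G$). On failure, return to Step 2.
7. Output $G$ without its labels.

### 3.2 Correctness of Algorithm 1

An *iteration* starts at Step 2 and ends at the next failure or at Step 7. A given iteration ends with a specified pair $(\mathrm{id},G)$ with probability $1/(B|\mathcal G|)$. For a pair $(\pi,G)\in\mathcal P$ in which $\pi$ moves $\mu\ge2$ points, the probability is
$$\frac{T^{-\mu}}{B}\cdot p(\pi)\cdot\frac{T^\mu}{p(\pi)|\mathcal G|}=\frac1{B|\mathcal G|}.$$
Thus the final pair is uniform in $\mathcal P$, and the output is a uniform unlabeled graph.

*Proof of Theorem 3.* The probabilities just computed sum to at most $1$, so $|\mathcal G|\le|\mathcal P|\le B|\mathcal G|$. We have $B=1+O(n^{-\varepsilon/2})$, and the number of orbits is $|\mathcal P|/|\Gamma|$. This proves the formula.

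At most $(B-1)|\mathcal G|$ pairs in $\mathcal P$ have $\pi\ne\mathrm{id}$. Each labeled graph with a nontrivial automorphism accounts for at least one of them. Each orbit of such graphs accounts for at least $|\Gamma|/2$ of them. The two proportions are therefore at most $B-1$ and $2(B-1)$. ∎

### 3.3 Running time of Algorithm 1

*Proof of Theorem 2.* Step 1 takes $O(n)$ operations, as does the computation of the vertex classes. The iterations are independent and identically distributed, and each succeeds with probability at least $1/B$. Their expected number is therefore at most $B$, and each makes one call to the labeled sampler.

Apart from that call, the expected cost of an iteration is
$$O(M)+\sum_{\mu\ge2}T^{-\mu}\,O(\mu\tau M)=O(M),$$
because $\tau=o(T^2)$. Wald's identity gives the stated total. ∎

### 3.4 Regular graphs

We use two published results.

- For every $d\ge3$, the switch chain on labeled $d$-regular graphs on $[n]$ is within total variation distance $\xi$ of uniform after a number of steps polynomial in $n$ and $\log(1/\xi)$, from any starting graph [4].
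- For $d=o(\sqrt n)$, labeled $d$-regular graphs can be sampled exactly uniformly in expected time $O(nd+d^4)$ [1].

*Proof of Theorem 1.* By taking complements, we may assume that $d\le(n-1)/2$. For $d\le1$ there is only one isomorphism class. For $d=2$ the classes correspond to partitions of $n$ into parts of size at least $3$, which can be counted and sampled by the usual dynamic program.

For $d\ge3$ the sequence is admissible, so Theorem 2 applies. Together with [1], it gives the second assertion. For the first, we make the switch chain exact by a known device (see [7]).

Let $\eta=2^{-n^3}$. After polynomially many steps from a fixed graph, the distribution $P$ of the chain satisfies $P(G)\le(1+\eta)/|\mathcal G|$ for all $G$. With probability $1-\eta$, output a sample from $P$. With probability $\eta$, compute $P$ exactly in time $2^{O(n^2)}$, and output $G$ with probability
$$\eta^{-1}\bigl(1/|\mathcal G|-(1-\eta)P(G)\bigr).$$
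These numbers are nonnegative and sum to $1$. The resulting labeled sampler is exactly uniform and runs in expected polynomial time. ∎

## 4 Sampling labeled graphs with a given automorphism

Fix $\pi\in\Gamma$ with $\mu\ge2$ moved points. The procedure Symmetrize distinguishes the cases $|W|\ge\mu/\lambda$ and $|W|<\mu/\lambda$.

### 4.1 Many heavy moved points

Let $D=\operatorname{vol}W$.

**Lemma 7.** *Let $t$ be an integer with $1\le t\le D/4000$. Given a uniform graph in $\mathcal G$, one can use $O(tn^4)$ operations to fail or return a member of $\operatorname{Fix}(\pi)$, each member with probability $2^t/|\mathcal G|$.*

*Proof.* Let $Z(G)$ be the set of non-edges of $G$ that $\pi$ maps to edges. Since $\pi$ permutes the vertex pairs, $|Z(G)|$ is also the number of edges that $\pi$ maps to non-edges. Define
$$\mathcal C_j=\{G\in\mathcal G:|Z(G)|\le4j\}.$$
Then $\mathcal C_0=\operatorname{Fix}(\pi)$. A switching removes two edges and adds two, so it increases $|Z|$ by at most $4$. Every switching therefore takes a graph in $\mathcal C_{j-1}$ into $\mathcal C_j$.

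Let $1\le j\le t$ and $G\in\mathcal C_{j-1}$. Let $S(G)$ consist of the switchings $(u,x,w,y)$ such that

- $u\in W$;
- $d_ud_x\le20M$;
- $\pi(ux)$ is an edge of $G$ other than $ux$ and $wy$.

By Lemma 4, at least $DM/5$ switchings have $u\in W$. Each arc $(u,x)$ begins at most $M$ switchings. Among the $D$ arcs with $u\in W$, we must discard the following.

- At most $D/20$ arcs have $d_ud_x>20M$, because fewer than $d_u/20$ vertices have degree above $20M/d_u$.
- At most $8t$ arcs are mapped to non-edges.
- At most $|W|\le D/\tau$ arcs satisfy $\pi(ux)=ux$, because this forces $x=\pi(u)$.

For each remaining arc, at most two switchings have $\pi(ux)=wy$. Hence
$$|S(G)|\ge DM\Bigl(\frac15-\frac1{20}-\frac8{4000}-\frac1\tau-\frac2M\Bigr)\ge\frac{DM}{10}\ge320\,tM .$$

If $\sigma=(u,x,w,y)\in S(G)$, then $ux\in Z(\sigma G)$. So for $G'\in\mathcal C_j$, we list all $(u,x,w,y)$ with $ux\in Z(G')$, $d_ud_x\le20M$, $y\in N_{G'}(u)$ and $w\in N_{G'}(x)$. This list has at most $8t\cdot20M=160\,tM$ entries. We obtain a backward step from $\mathcal C_j$ to $\mathcal C_{j-1}$ with $f=320\,tM$ and $b=160\,tM$.

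The procedure fails if its input is not in $\mathcal C_t$. Otherwise it performs these steps for $j=t,\dots,1$. By Lemma 5, each step doubles the probability of each individual graph. A step can be implemented by examining all $n^4$ quadruples. ∎

*Proof of Theorem 6 when $|W|\ge\mu/\lambda$.* Here $D\ge\tau|W|\ge\mu\lambda^2$, so Lemma 7 applies with $t=8\mu\lambda$. By (2),
$$\theta:=\frac{T^\mu}{p(\pi)\,2^t}\le n^{\mu+2\mu-8\mu}\le n^{-10}.$$
With probability $1-\theta$, Symmetrize fails at once. Otherwise it runs the procedure of Lemma 7. Each member of $\operatorname{Fix}(\pi)$ is returned with probability $\theta2^t/|\mathcal G|$, as required. The expected cost is $O(\mu\tau M)+O(\theta tn^4)=O(\mu\tau M)$. ∎

### 4.2 Forcing a subgraph

Let $H$ be a graph on $[n]$ with $\deg_H(v)\le d_v$ for all $v$, in which every edge meets $L$. List its edges in lexicographic order as $e_1,\dots,e_h$. Write $e_j=u_jx_j$, where $u_j$ is the smallest endpoint of $e_j$ that lies in $L$.

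**Lemma 8.** *There is a number $r(H)$, computable in $O(M)$ operations, with*
$$r(H)\ge\prod_{j=1}^h\frac{M}{\lambda^5d_{x_j}}, \tag{3}$$
*for which the following holds. Given a uniform graph in $\mathcal G$, one can use $O((h+1)M)$ operations to fail or return a graph in $\mathcal G$ containing $H$, each such graph with probability $r(H)/|\mathcal G|$.*

*Proof.* Put $h'=h$ if $h\le M/8$, and $h'=h-\lceil M/\lambda\rceil$ otherwise. Let $\mathcal D_j$ be the set of graphs in $\mathcal G$ containing $e_1,\dots,e_j$.

For $1\le j\le h'$ and $G\in\mathcal D_j$, let $S(G)$ be the set of switchings $(u_j,x_j,w,y)$ with $wy\notin\{e_1,\dots,e_j\}$. Each of them leads into $\mathcal D_{j-1}$. We claim that $|S(G)|\ge M/(2\lambda)$.

Call an arc *free* if its edge is not among $e_1,\dots,e_j$. Since $u_j$ is light, at most $(\tau+1)\Delta$ arcs $(w,y)$ have $y\in N[u_j]$.

If $h\le M/8$, then there are at least $3M/4$ free arcs. By (1), at most $M/2+\Delta$ arcs have $w\in N[x_j]$. Thus $|S(G)|\ge M/4-(\tau+2)\Delta$, and the claim follows from (1).

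If $h>M/8$, we count only the free arcs $(w,y)$ with $w\in L$. Since $\deg_H(w)\le d_w$, the number of free arcs leaving $w$ is at least the number of edges among $e_{j+1},\dots,e_h$ that contain $w$. Each of those edges meets $L$, so we obtain at least $h-j\ge M/\lambda$ arcs. At most $(\Delta+1)\tau$ of them have $w\in N[x_j]$. Thus
$$|S(G)|\ge M/\lambda-(\Delta+1)\tau-(\tau+1)\Delta,$$
and the claim again follows from (1).

For $G'\in\mathcal D_{j-1}$, list the $d_{u_j}d_{x_j}$ quadruples $(u_j,x_j,w,y)$ with $y\in N_{G'}(u_j)$ and $w\in N_{G'}(x_j)$. This defines a backward step from $\mathcal D_{j-1}$ to $\mathcal D_j$ with $f=M/(2\lambda)$ and $b=d_{u_j}d_{x_j}$. It takes $O(M)$ operations, since $|S(G)|$ can be found by marking $N[u_j]$ and $N[x_j]$ and scanning the arcs.

Starting from $\mathcal D_0=\mathcal G$, perform these steps for $j=1,\dots,h'$. Then fail unless the resulting graph contains all of $H$. By Lemma 5, the output probabilities are as stated, with
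$$r(H)=\prod_{j=1}^{h'}\frac{M}{2\lambda\,d_{u_j}d_{x_j}}.$$

It remains to prove (3). We have $h-h'\le16h/\lambda$. Extending the product to all $j\le h$ adds $h-h'$ factors, each at most $M\le4^\lambda$, so it multiplies the product by at most $4^{16h}$. Finally, $d_{u_j}\le\lambda^3$, and $2\cdot4^{16}\le\lambda$ for large $n$. ∎

### 4.3 Few heavy moved points

Now suppose that $|W|<\mu/\lambda$, so that $L\neq\emptyset$. For $G\in\operatorname{Fix}(\pi)$, let $H(G)$ be the graph formed by the edges of $G$ that meet $L$. It is a union of $\pi$-orbits of edges, and it has at most $\mu\tau$ edges. If $u\in L$ and $\ell_u$ is even, we call $\pi^{\ell_u/2}(u)$ the *antipode* of $u$.

We guess $H(G)$ as follows. Begin with the empty graph $H$. While some $u\in L$ has $\deg_H(u)<d_u$, take the smallest such $u$ and carry out one round:

1. Choose a vertex $x$ by one of three rules, each used with probability $1/3$:
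   - choose $x\in[n]$ with probability $(d_x/M)^2/\rho$;
   - choose $x$ uniformly from $L$;
   - take the antipode of $u$, failing if there is none.
2. Fail if $x=u$ or $ux\in H$.
3. Add the edges of the $\pi$-orbit of $ux$ to $H$, failing as soon as some vertex $v$ has degree above $d_v$.

At the end, fail unless in every round $x$ was the smallest neighbor of $u$ in the final graph $H$ that was not yet adjacent to $u$.

Because of this last test, each $H$ arises from at most one sequence of choices of $x$. Its probability $q(H)$ is the product of the probabilities of those choices, and is computed during the run. For every $G\in\operatorname{Fix}(\pi)$, the graph $H(G)$ does arise: in each round, choose the smallest neighbor of $u$ in $G$ that is not yet adjacent to $u$ in $H$.

The next lemma is proved in Section 5.

**Lemma 9.** *If $|W|<\mu/\lambda$, $G\in\operatorname{Fix}(\pi)$ and $H=H(G)$, then $p(\pi)\,q(H)\,r(H)\ge T^\mu$.*

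*Proof of Theorem 6 when $|W|<\mu/\lambda$.* The procedure Symmetrize guesses $H$ and applies Lemma 8 to its input graph. It fails unless the resulting graph $G$ lies in $\operatorname{Fix}(\pi)$. In that case $H(G)=H$, because $H\subseteq G$ and every vertex of $L$ already has its full degree in $H$. It then returns $G$ with probability
$$\frac{T^\mu}{p(\pi)\,q(H)\,r(H)},$$
which is at most $1$ by Lemma 9, and otherwise fails.

A given $G\in\operatorname{Fix}(\pi)$ can be returned only when the guess is $H(G)$. It reaches the last test with probability $q(H)r(H)/|\mathcal G|$, so it is returned with the required probability. There are $O(\mu\tau)$ rounds and backward steps, each costing $O(M)$ operations, and the final checks fit within the same bound. ∎

## 5 Bound on the acceptance probability

In this section we prove Lemma 9. Fix $G\in\operatorname{Fix}(\pi)$ and $H=H(G)$. For $v\in L$, put
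$$\alpha=\rho^{-1/2},\qquad \beta_v=M^{1/2}\mu^{-1/(2\ell_v)}.$$
Since $\sum_v d_v^2\ge M$, we have $\alpha\le M^{1/2}$. We first distribute the product $q(H)r(H)$ among the vertices of $L$.

**Lemma 10.** *We have*
$$q(H)\,r(H)\ge\prod_{v\in L}\bigl(\lambda^{-6}\min\{\alpha,\beta_v\}\bigr)^{d_v}.$$

*Proof.* An *end* is a pair $(v,e)$ with $v\in L$ and $v\in e\in H$. There are $d_v$ ends at each $v\in L$.

Consider the round that adds the orbit of $ux$, and let $s$ be the size of this orbit. Define the *contribution* of the round to be the probability of choosing $x$, multiplied by the $s$ factors of (3) that belong to the orbit. Then $q(H)r(H)$ is at least the product of all contributions. It suffices to write a lower bound for each contribution as a product with one factor for each end in the orbit, where an end at $v$ receives at least $\lambda^{-6}\min\{\alpha,\beta_v\}$.

*Case 1: $x\notin L$.* The orbit has $s$ ends. Also $s\ge2$, because $\pi(u)$ is neither $u$ nor $x$. Using the first rule and the inequality $M/d_x\ge\alpha$, the contribution is at least
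$$\frac{(d_x/M)^2}{3\rho}\Bigl(\frac M{\lambda^5d_x}\Bigr)^s=\frac{\alpha^2}{3\lambda^{5s}}\Bigl(\frac M{d_x}\Bigr)^{s-2}\ge(\lambda^{-6}\alpha)^s.$$

*Case 2: $x$ is the antipode of $u$.* The orbit has $2s$ ends, and all its vertices have degree at most $\lambda^3$. Using the third rule, the contribution is at least
$$\tfrac13\,(M/\lambda^8)^s\ge(\lambda^{-6}M^{1/2})^{2s}\ge(\lambda^{-6}\alpha)^{2s}.$$

*Case 3: $x\in L$ is not the antipode of $u$.* Again the orbit has $2s$ ends. A power of $\pi$ that interchanged $u$ and $x$ would make them antipodal. Hence $\pi^s$ fixes both, and $s\ge\ell_v$ for every vertex $v$ of the orbit. Using the second rule, the contribution is at least
$$\frac1{3\mu}\,(M/\lambda^8)^s\ge\bigl(\lambda^{-6}M^{1/2}\mu^{-1/(2s)}\bigr)^{2s}.$$
Each of these $2s$ factors is at least $\lambda^{-6}\beta_v$ for the corresponding vertex $v$. ∎

Next we show that each vertex of $L$ gains more than the cost of choosing it in ChoosePerm.

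**Lemma 11.** *If $v\in L$ has degree $k$, then*
$$\bigl(\lambda^{-6}\min\{\alpha,\beta_v\}\bigr)^k\ge\lambda^{-48/\varepsilon}\,n^{\varepsilon/2}\,n_k\,\mu^{-1/\ell_v}.$$

*Proof.* By (A2), $\alpha\ge n^{\varepsilon/2}$. Since $\mu\le n\le M$ and $\ell_v\ge2$, we also have $\beta_v\ge n^{1/4}\ge n^{\varepsilon/2}$. If $k\ge8/\varepsilon$, then the left side is at least $n^{\varepsilon k/4}\ge n^2$, which suffices.

Suppose that $k<8/\varepsilon$. Then $\lambda^{-6k}\ge\lambda^{-48/\varepsilon}$, so it is enough to show that both $\alpha^k$ and $\beta_v^k$ are at least $n^{\varepsilon/2}n_k\mu^{-1/\ell_v}$.

Condition (A3) says that $\alpha^k\ge n^{\varepsilon/2}n_k$. If $k\le2$, then
$$\beta_v^k=M^{k/2}\mu^{-k/(2\ell_v)}\ge\alpha^k\mu^{-1/\ell_v}.$$
If $k\ge3$, then
$$\beta_v^k\ge\beta_v^3\ge n^{3/2}\mu^{-1/(2\ell_v)}\mu^{-1/\ell_v}\ge n^{5/4}\mu^{-1/\ell_v}\ge n^{\varepsilon/2}n_k\,\mu^{-1/\ell_v}.\qquad∎$$

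*Proof of Lemma 9.* Let $c$ be the number of nontrivial cycles of $\pi$, so that $\sum_{v\in L}1/\ell_v\le c$. Lemmas 10 and 11 give
$$q(H)r(H)\ge\lambda^{-48\mu/\varepsilon}\,n^{\varepsilon|L|/2}\,\mu^{-c}\prod_{v\in L}n_{d_v}.$$
Multiply this by the first bound in (2), and use $c!\ge\mu^ce^{-\mu}$. We obtain
$$p(\pi)q(H)r(H)\ge\bigl(2e(\tau+1)\lambda^{48/\varepsilon}\bigr)^{-\mu}\,n^{\varepsilon|L|/2-|W|}.$$
Since $|L|=\mu-|W|$, the exponent of $n$ is at least $\varepsilon\mu/2-2|W|$. Since $|W|<\mu/\lambda$, we have $n^{2|W|}\le4^\mu$. Therefore
$$p(\pi)q(H)r(H)\ge\left(\frac{n^{\varepsilon/2}}{8e(\tau+1)\lambda^{48/\varepsilon}}\right)^{\mu}\ge T^\mu$$
for large $n$. ∎

This completes the proof of Theorem 6, and hence of Theorems 1, 2 and 3.

## 6 Conclusion

We have shown that unlabeled regular graphs of every degree can be sampled exactly in expected polynomial time. For all admissible degree sequences, unlabeled sampling costs essentially one labeled sample. The scheme of [10, 18] thus works without a counting algorithm, as long as graphs with a given automorphism can be reached from arbitrary graphs by local changes whose probabilities can be equalized.

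The main remaining question is whether unlabeled graphs can be sampled efficiently for *every* degree sequence. When (A3) fails badly, typical realizations can have many local symmetries, and these can no longer be treated as rare events. Our cutoff $n_0$ is also far too large for practical use, and it would be worthwhile to find a version with moderate constants. Finally, the same approach may apply to bipartite graphs, directed graphs and uniform hypergraphs with given degrees.
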